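\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\numberwithin{equation}{section}

\begin{document}

\title{Exponential Decay of All Trajectories of\\ the Coupled Viscous Burgers' Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Nee and Duan proved that small solutions of the coupled viscous Burgers' equations with zero Dirichlet conditions tend to zero, and gave no rate. In this letter the smallness assumption is removed. For all coupling constants and all initial data, the solution is global and is bounded pointwise by an explicit multiple of a solution of the heat equation. It therefore decays at the optimal rate $e^{-\pi^2t}$, even when the flux is not hyperbolic. Global existence and decay at the optimal rates are also proved for any number of species with different diffusivities, provided that the velocities grow at most linearly in the concentrations. With any higher power of growth, blow-up can occur.
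\end{abstract}

\section{Introduction}

The subject of this letter is the system
\begin{equation}\label{eqn}
\begin{cases}
u_t=u_{xx}-uu_x-a(uv)_x,\\
v_t=v_{xx}-vv_x-b(uv)_x,
\end{cases}
\qquad 0<x<1,\quad t>0,
\end{equation}
with real constants $a,b$, under the boundary conditions
\begin{equation}\label{bc}
u(0,t)=u(1,t)=v(0,t)=v(1,t)=0
\end{equation}
and the initial conditions
\begin{equation}\label{ini}
u(x,0)=u_0(x),\qquad v(x,0)=v_0(x).
\end{equation}
Esipov \cite{Esipov} introduced (\ref{eqn}) to describe two species of particles settling in a fluid. Particles of different sizes diffuse at different rates, so we also treat the system
\begin{equation}\label{gen}
\partial_tu_i=d_i\,\partial_x^2u_i-\partial_x\bigl(V_i(U)u_i\bigr),\qquad
u_i(0,t)=u_i(1,t)=0,\qquad 1\le i\le N.
\end{equation}
Here $U=(u_1,\dots,u_N)$, the constants $d_i$ are positive, and the velocities $V_i:\mathbb R^N\to\mathbb R$ are smooth. System (\ref{eqn}) is the case $N=2$, $d_1=d_2=1$, $V_1=\frac12u+av$, $V_2=\frac12v+bu$.

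Nee and Duan \cite{ND} showed that the solution of (\ref{eqn})--(\ref{ini}) is global and tends to zero if $\frac12\int_0^1(u_0'^2+v_0'^2)\,dx$ is less than a constant, at most $1/10$, that depends on $a$ and $b$. Energy estimates reach large data for some parameters. If $ab(1-a-b)>0$, the quadratic form $b(1-b)u^2+2ab\,uv+a(1-a)v^2$ is definite and symmetrizes the flux. If $ab(1-a-b)<0$, however, the discriminant $((1-b)u-(1-a)v)^2+4ab\,uv$ of the Jacobian of the flux is negative on an open cone, so no entropy has a positive definite Hessian. Viscosity alone does not prevent singularities when a quadratic flux is not hyperbolic, as Pol\'a\v cik and \v Sver\'ak \cite{PS} showed for the complex Burgers' equation.

The closest general theory known to us is that of Bensoussan and Frehse \cite{BF}, extended by Xing and \v Zitkovi\'c \cite{XZ}, for parabolic systems with quadratic growth in the gradient. The primitives of $u$ and $v$ satisfy their structure condition, so their methods offer another route to global existence for (\ref{eqn}). That theory concerns finite time intervals, and it assumes the same diffusion operator in every equation.

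We prove that every solution of (\ref{eqn})--(\ref{ini}), for every $a$ and $b$, is global and satisfies
\[
|u|+|v|\le \frac{e^{\kappa M}-1}{\kappa M}\,S(t)\bigl(|u_0|+|v_0|\bigr),
\]
where $S(t)$ is the Dirichlet heat semigroup, $M=\int_0^1(|u_0|+|v_0|)\,dx$ and $\kappa=\frac12\max\{1,|a|+|b|\}$. Hence the $\omega$-limit set of every trajectory is the zero equilibrium, which is approached at the rate $e^{-\pi^2t}$ (Theorem \ref{t1}). For (\ref{gen}) with arbitrary $d_i$, we prove global existence and find the decay rate and the limiting profile of each species when the $V_i$ grow at most linearly (Theorem \ref{t2}). This growth exponent cannot be increased (Theorem \ref{t3}).

The main observation is that the primitive of a suitable majorant of $\sum|u_i|$ obeys a single scalar equation with quadratic growth in the gradient. For (\ref{eqn}) we combine this with the Hopf--Cole substitution \cite{Hopf,Cole} and with Kruzhkov's doubling of the space variable \cite{Kruzhkov}, as used by Andrews and Clutterbuck \cite{AC}. For (\ref{gen}) we use the H\"older estimate of \cite{LSU}. The idea of overcoming critical growth through the H\"older continuity of an auxiliary scalar function comes from work on reaction--diffusion systems with mass control \cite{CGV,FMT,STY}.

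\section{Single viscous Burgers' equation}

The single equation shows which estimate to look for, and how good its constant can be.

Throughout, $\|\cdot\|_p$ is the norm of $L^p(0,1)$, and integrals without limits are over $0<x<1$. We put $|U|=\sum|u_i|$, $\|U\|_p=\|\,|U|\,\|_p$, $z^\pm=\max\{\pm z,0\}$ and
\[
E(s)=\frac{e^s-1}{s},\qquad E(0)=1 .
\]
The function $E$ is positive and increasing on $\mathbb R$. Let $G_t(x)=(4\pi t)^{-1/2}e^{-x^2/4t}$. Then $S(t)g$ is the convolution of $G_t$ with the odd $2$-periodic extension of $g$. The sine series and the inequality $n^2\ge1+(n-1)^2$ give
\begin{equation}\label{heat}
\|S(t)g\|_\infty\le 2\sum_{n\ge1}e^{-n^2\pi^2t}\|g\|_1
\le\Bigl(2+\frac1{\sqrt{\pi t}}\Bigr)e^{-\pi^2t}\|g\|_1 .
\end{equation}

Let $w$ solve
\begin{equation}\label{burgers}
w_t=w_{xx}-ww_x,\qquad w(0,t)=w(1,t)=0,\qquad w(x,0)=w_0(x).
\end{equation}
By \cite{Hopf,Cole},
\[
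w=-\frac{2\phi_x}{\phi}=\frac{S(t)(w_0\phi_0)}{\phi},\qquad
\phi_0(x)=\exp\Bigl(\frac12\int_x^1w_0\Bigr),
\]
where $\phi$ solves the heat equation with Neumann conditions and initial value $\phi_0$. With $M=\|w_0\|_1$ we have $\max\phi_0\le e^{M/2}\min\phi_0$, and so $|w|\le e^{M/2}S(t)|w_0|$.

Now let smooth data $w_0\ge0$ of fixed mass $M>0$ concentrate at $x=\frac12$. Then $w_0\phi_0=-2\phi_0'$ concentrates at the same point with mass $2(e^{M/2}-1)$, and $\phi_0$ tends to a step function equal to $1$ for $x>\frac12$. Taking this limit first and then letting $t\to0$, we find
\begin{equation}\label{sharp}
\frac{w(3/4,t)}{(S(t)w_0)(3/4)}\longrightarrow E(M/2).
\end{equation}
Thus a bound $|w|\le C\,S(t)|w_0|$ for all data of mass $M$ requires $C\ge E(M/2)$.

\section{$\omega$-limit set of the coupled equations for arbitrary data}

In this section we prove a bound of the same form for (\ref{eqn}). The preliminary steps, up to (\ref{maj}), are carried out for the general system (\ref{gen}), since they will be needed again.

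For $U_0=(u_{1,0},\dots,u_{N,0})\in H^1_0(0,1)^N$, the nonlinear term of (\ref{gen}) is Lipschitz from bounded sets of $H_0^1$ to $L^2$. Hence there is a unique maximal solution $U\in C([0,T);H^1_0)$, and its $H^1_0$-norm is unbounded if $T<\infty$ (\cite{Henry}, Theorems 3.3.3 and 3.3.4). By parabolic regularity, $U$ is smooth on $[0,1]\times(0,T)$. If $|U|$ is bounded, multiplying (\ref{gen}) by $-\partial_x^2u_i$ gives $\frac d{dt}\sum\|\partial_xu_i\|_2^2\le C\sum\|\partial_xu_i\|_2^2$. Therefore
\begin{equation}\label{cont}
T<\infty\quad\Longrightarrow\quad\limsup_{t\to T}\|U(t)\|_\infty=\infty .
\end{equation}

Fix $i$, and write $d=d_i$ and $\beta(x,t)=V_i(U(x,t))$. Then $u_i$ solves the linear problem
\begin{equation}\label{lin}
z_t=dz_{xx}-(\beta z)_x,\qquad z(0,t)=z(1,t)=0 .
\end{equation}
For data in $H^1_0$ at a time $s\in[0,T)$, this problem has a unique solution on $[s,T)$, continuous in $H^1_0$ and smooth for $t>s$. Indeed, $(U,z)$ solves a system of the form (\ref{gen}), and $\|(\beta z)_x\|_2\le C\|\beta\|_{H^1}\|z_x\|_2$ prevents $z$ from blowing up before $T$. Multiplying (\ref{lin}) by $-z^-$ gives
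\[
\frac d{dt}\|z^-\|_2^2\le\frac{\|\beta\|_\infty^2}{2d}\|z^-\|_2^2 ,
\]
so nonnegative data give nonnegative solutions. For these, $z_x(1,t)\le0\le z_x(0,t)$. Integration by parts then yields, for every smooth $\psi(x)\ge0$,
\begin{equation}\label{test}
\frac d{dt}\int\psi z\le\int(d\psi''+\beta\psi')z .
\end{equation}

Let $\rho_i$ be the solution of (\ref{lin}) with initial value $|u_{i,0}|$. Put $\rho=\sum\rho_i$ and $M=\|U_0\|_1$. The solutions $\rho_i\pm u_i$ are nonnegative. Together with (\ref{test}) for $\psi=1$, this gives
\begin{equation}\label{maj}
|u_i|\le\rho_i,\qquad \int\rho_i\le\|u_{i,0}\|_1,\qquad\int\rho\le M .
\end{equation}
Since any time may serve as the initial time, $\|u_i(t)\|_1$ is nonincreasing.

\medskip
\noindent\emph{Comparison with the heat equation.}
We return to (\ref{eqn}). The sum of the equations for $\rho_1$ and $\rho_2$ is
\[
\rho_t=\rho_{xx}-F_x,\qquad F=(\tfrac12u+av)\rho_1+(\tfrac12v+bu)\rho_2 .
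\]
By (\ref{maj}),
\begin{equation}\label{flux}
|F|\le\tfrac12\rho_1^2+(|a|+|b|)\rho_1\rho_2+\tfrac12\rho_2^2\le\kappa\rho^2,
\qquad \kappa=\tfrac12\max\{1,|a|+|b|\}.
\end{equation}
On the triangle $D=\{(x,y):0<x<y<1\}$ define
\[
Z(x,y,t)=\int_x^y\rho(\xi,t)\,d\xi,\qquad
Y(x,y,t)=\int_x^y\bigl(S(t)|U_0|\bigr)(\xi)\,d\xi .
\]
Let $\nabla$ and $\Delta$ act in $(x,y)$. Then $Y_t=\Delta Y$ and $\nabla Z=(-\rho(x,t),\rho(y,t))$. By (\ref{flux}),
\[
|Z_t-\Delta Z|=|F(x,t)-F(y,t)|\le\kappa|\nabla Z|^2 .
\]
Consequently the functions $W_\pm=ZE(\pm\kappa Z)=\pm\kappa^{-1}(e^{\pm\kappa Z}-1)$ satisfy
\begin{align*}
(\partial_t-\Delta)W_+&=e^{\kappa Z}\bigl(Z_t-\Delta Z-\kappa|\nabla Z|^2\bigr)\le0,\\
(\partial_t-\Delta)W_-&=e^{-\kappa Z}\bigl(Z_t-\Delta Z+\kappa|\nabla Z|^2\bigr)\ge0 .
\end{align*}

Let $X$ be either $W_+-E(\kappa M)Y$ or $E(-\kappa M)Y-W_-$. Then $X_t\le\Delta X$, and $X=0$ on the side $x=y$ of $D$. The normal derivative of $X$ vanishes on the sides $x=0$ and $y=1$, because $\rho$ and $S(t)|U_0|$ vanish at $0$ and $1$. At $t=0$ we have $0\le Z=Y\le M$, so $X\le0$ by the monotonicity of $E$. Multiplying by $X^+$ and integrating over $D$ shows that $\iint_D(X^+)^2$ is nonincreasing. Thus $X\le0$ for all $t<T$. We divide this inequality by $y-x$ and let $y\downarrow x$. Since $W_\pm/(y-x)\to\rho(x,t)$, the result is
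\begin{equation}\label{two}
E(-\kappa M)\,S(t)|U_0|\le\rho(\cdot,t)\le E(\kappa M)\,S(t)|U_0| .
\end{equation}
In particular $\|U(t)\|_\infty\le E(\kappa M)\|U_0\|_\infty$, and $T=\infty$ by (\ref{cont}). Exponential decay follows from (\ref{heat}). If neither $u_0$ nor $v_0$ changes sign, then $\rho=|u|+|v|$, so (\ref{two}) also bounds the solution from below.

The derivatives decay at the same rate. As in \cite{ND}, let $J=\frac12(\|u_x\|_2^2+\|v_x\|_2^2)$ and $K=\frac12(\|u_{xx}\|_2^2+\|v_{xx}\|_2^2)$. Since $K\ge\pi^2J$, we have for large $t$
\[
\frac{dJ}{dt}\le-2K+C\|U\|_\infty J^{1/2}K^{1/2}
\le-(2-C'e^{-\pi^2t})K\le-(2-C'e^{-\pi^2t})\pi^2J .
\]
Hence $J(t)=O(e^{-2\pi^2t})$.

\medskip
\noindent\emph{A bound independent of the data.}
Suppose that $4ab<1$. There are $q_1,q_2>0$ with $(q_1a+q_2b)^2<q_1q_2$. Take $(q_1,q_2)=(|b|,|a|)$ if $ab\ne0$, take $q_1/q_2$ small if $b=0$, and take $q_2/q_1$ small if $a=0$. The form
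\[
Q(u,v)=q_1(\tfrac12u^2+auv)+q_2(\tfrac12v^2+buv)
\]
is then positive definite. The functional
\[
\Lambda(t)=\int\bigl[q_1(2|u|-xu)+q_2(2|v|-xv)\bigr]
\]
lies between two positive multiples of $\|U(t)\|_1$.

Fix $s\ge0$. Let $z_1,z_2$ solve (\ref{lin}) with $\beta=\frac12u+av$ and with the values $u^+(s),u^-(s)$ at time $s$. Then $u=z_1-z_2$, so
\[
2|u|-xu\le(2-x)z_1+(2+x)z_2 ,
\]
with equality at time $s$. By (\ref{test}), the integral of the right side has time derivative at most $-\int\beta u$. Arguing in the same way for $v$, we get
\[
\Lambda(t)-\Lambda(s)\le-\int_s^t\!\!\int_0^1Q(u,v)\,dx\,dt'\le-c\int_s^t\Lambda^2\,dt'
\qquad(t\ge s),
\]
with $c=c(a,b)>0$. Thus the continuous function $\Lambda$ has upper right derivative at most $-c\Lambda^2$, and $\Lambda(t)\le1/(ct)$. It follows that $\|U(\frac12)\|_1\le\min\{M,C(a,b)\}$. Applying (\ref{two}) and (\ref{heat}) with initial time $\frac12$ gives (\ref{univ}) below. If $4ab=1$, on the other hand, then $(u,v)=R\,e^{-\pi^2t}\sin(\pi x)\,(-2a,1)$ is a solution for every real $R$, because both velocities vanish.

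Finally, $v_0=0$ reduces (\ref{eqn}) to (\ref{burgers}), so (\ref{sharp}) applies to the coupled system. This completes the proof of the following theorem.

\begin{theorem}\label{t1}
Let $a,b\in\mathbb R$ and $u_0,v_0\in H^1_0(0,1)$ be arbitrary. Put $M=\|u_0\|_1+\|v_0\|_1$ and $\kappa=\frac12\max\{1,|a|+|b|\}$. Then (\ref{eqn})--(\ref{ini}) has a unique global classical solution, and for $0\le x\le 1$ and $t>0$,
\begin{equation}\label{main}
|u|+|v|\le E(\kappa M)\,S(t)\bigl(|u_0|+|v_0|\bigr)
\le\frac{e^{\kappa M}-1}{\kappa}\Bigl(2+\frac1{\sqrt{\pi t}}\Bigr)e^{-\pi^2t}.
\end{equation}
The $H^1_0$-norm of the solution is also $O(e^{-\pi^2t})$. In particular, every trajectory has $\{0\}$ as its $\omega$-limit set. Moreover:
\begin{enumerate}
\item[(i)] If neither $u_0$ nor $v_0$ changes sign, then
\[
|u|+|v|\ge E(-\kappa M)\,S(t)\bigl(|u_0|+|v_0|\bigr).
\]
So the rate $\pi^2$ is optimal for all $a,b$.
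\item[(ii)] If $|a|+|b|\le1$, the constant $E(\kappa M)$ in (\ref{main}) is optimal for every $M>0$.
\item[(iii)] If $4ab<1$, there is a constant $C$, depending only on $a$ and $b$, such that
\begin{equation}\label{univ}
|u|+|v|\le C\min\{1,M\}\,e^{-\pi^2t}\qquad(t\ge1).
\end{equation}
There is no such constant if $4ab=1$.
\end{enumerate}
\end{theorem}

For $4ab>1$ the estimate (\ref{main}) holds, but we do not know whether the data-independent bound (\ref{univ}) does.

\section{$\omega$-limit set for several species with different diffusivities}

We now treat (\ref{gen}) under the sole assumption that, for some constant $L$,
\begin{equation}\label{growth}
|V_i(U)|\le L(1+|U|)\qquad(U\in\mathbb R^N,\ 1\le i\le N).
\end{equation}
When the $d_i$ differ, the comparison with the heat equation is no longer available. The primitive of $\rho$ still solves a scalar equation, now with a measurable diffusion coefficient.

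\medskip
\noindent\emph{Mass does not concentrate.}
Put $\sigma=\sum d_i\rho_i$ and $F=\sum V_i(U)\rho_i$, so that $\rho_t=\sigma_{xx}-F_x$. Define
\[
m(x,t)=\int_0^x\rho(\xi,t)\,d\xi+\int_0^t\sigma_x(0,s)\,ds .
\]
Both $\sigma$ and $F$ vanish at $x=0,1$, and $\sigma_x(1,t)\le0\le\sigma_x(0,t)$. Hence $0\le\sigma_x(0,t)\le-\frac d{dt}\int\rho$. So the time integral converges, and $0\le m(x,t)\le m(1,t)\le M$.

Set $A=\sigma/\rho$ where $\rho>0$, and $A=d_1$ elsewhere. Since $m_x=\rho$ and $m_t=\sigma_x-F$, it follows from (\ref{maj}) and (\ref{growth}) that
\begin{equation}\label{scalar}
m_t=(Am_x)_x-F,\qquad \min_i d_i\le A\le\max_i d_i,\qquad |F|\le2L(1+m_x^2).
\end{equation}
Extend $m$, $A$ and $F$ to even $2$-periodic functions of $x$. Because $Am_x=\sigma$ vanishes at $x=0,1$, equation (\ref{scalar}) holds in the sense of distributions on $\mathbb R\times(0,T)$.

We use the following special case of the interior H\"older estimate of Ladyzhenskaya, Solonnikov and Ural'tseva (\cite{LSU}, Chapter V, Theorem 1.1).
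\begin{quote}
Let $m$ be a Lipschitz function on $[-1,2]\times[t_0-h,t_0]$ with $|m|\le M$. Suppose that (\ref{scalar}) holds in the interior of this rectangle in the sense of distributions, with $A$ and $F$ measurable. Then
\[
|m(x,t_0)-m(y,t_0)|\le H|x-y|^\alpha\qquad(0\le x,y\le1),
\]
where $\alpha\in(0,1)$ and $H$ depend only on $M$, $L$, $h$, $\min d_i$ and $\max d_i$.
\end{quote}
As the equation is scalar, no smallness of $LM$ is required. Fix $\tau\in(0,T)$ and apply the estimate with $h=\tau/2$. We obtain
\begin{equation}\label{morrey}
\int_x^y|U(\xi,t)|\,d\xi\le H(y-x)^\alpha\qquad(0\le x<y\le1,\ \tau\le t<T).
\end{equation}

\medskip
\noindent\emph{Global boundedness.}
Extend $u_i$ oddly and the flux $f_i=V_i(U)u_i$ evenly, both with period $2$. Duhamel's formula reads
\begin{equation}\label{duh}
u_i(t)=G_{d_ih}*u_i(t-h)-\int_0^h\partial_xG_{d_is}*f_i(t-s)\,ds .
\end{equation}
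Let $0<s\le1$, and cut $\mathbb R$ into intervals of length $\sqrt s$. At any time in $[\tau,T)$, the integral of $|u_i|$ over each of them is at most $2Hs^{\alpha/2}$, by (\ref{morrey}). Summing against the Gaussian gives
\[
G_{d_is}*|u_i|\le CHs^{(\alpha-1)/2},\qquad
|\partial_xG_{d_is}|*|u_i|\le CHs^{\alpha/2-1}.
\]
Put $n(t)=1+\|U(t)\|_\infty$, so that $|f_i|\le Ln|u_i|$. For $0<h\le1$ and $\tau+h\le t<T$, formula (\ref{duh}) now yields
\begin{equation}\label{absorb}
n(t)\le C_1h^{-1/2}+C_1h^{\alpha/2}\sup_{[t-h,t]}n ,
\end{equation}
where $C_1$ depends only on $M$, $\tau$ and the system.

Choose $h_0\in(0,\frac12]$ with $C_1h_0^{\alpha/2}\le\frac14$. Let $\theta(t)=\min\{1,t-\tau\}$, and take $h=h_0\theta(t)$ in (\ref{absorb}). Then $\theta\ge\theta(t)/2$ on $[t-h,t]$. Hence, for $\tau<T'<T$, the finite number $P=\sup_{[\tau,T']}\theta^{1/2}n$ satisfies
\[
P\le C_1h_0^{-1/2}+\tfrac{\sqrt2}4P,\qquad\text{so that}\qquad P\le2C_1h_0^{-1/2}.
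\]
This bound does not depend on $T'$, so $T=\infty$ by (\ref{cont}). We may then take $\tau=\frac12$, which gives $\|U(t)\|_\infty\le C$ for $t\ge1$. Here and in the rest of this section, constants depend only on $M$ and the system.

\medskip
\noindent\emph{Exponential decay.}
Fix $i$ and use the notation of (\ref{lin}). We now know that $|\beta|\le B$ for $t\ge1$, with a constant $B$. Let $k=1+B/d$ and $\psi=2e^k-e^{kx}$. Then $e^k\le\psi\le2e^k$ and
\[
d\psi''+\beta\psi'=-ke^{kx}(dk+\beta)\le-dk\le-\mu\psi ,
\]
for a constant $\mu>0$ that we choose independently of $i$. By (\ref{test}) and (\ref{maj}),
\[
\|u_i(t)\|_1\le\int\rho_i\le2e^{-\mu(t-1)}\|u_{i,0}\|_1\qquad(t\ge1).
\]
For $1\le s\le t-h$, formula (\ref{duh}) and the monotonicity of $\|u_i\|_1$ give
\[
\|u_i(t)\|_\infty\le Ch^{-1/2}\|u_i(s)\|_1+CBh^{1/2}\sup_{[t-h,t]}\|u_i\|_\infty .
\]
The argument that follows (\ref{absorb}), with $s$ in place of $\tau$, turns this into
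\begin{equation}\label{smooth}
\|u_i(s+1)\|_\infty\le C\|u_i(s)\|_1\qquad(s\ge1).
\end{equation}
Thus $\|U(t)\|_\infty\le Ce^{-\mu t}$ for $t\ge1$, and the function $\varepsilon=V_i(U)-V_i(0)$ satisfies
\begin{equation}\label{eps}
|\varepsilon(x,t)|\le C_2e^{-\mu t}\qquad(t\ge1).
\end{equation}

\medskip
\noindent\emph{The exact rate.}
Put $\gamma=V_i(0)/(2d)$, $\lambda=d(\pi^2+\gamma^2)$ and $\zeta=e^{\lambda t-\gamma x}u_i$. Then
\begin{equation}\label{zeta}
\zeta_t=d(\zeta_{xx}+\pi^2\zeta)-(\varepsilon\zeta)_x-\gamma\varepsilon\zeta .
\end{equation}
By (\ref{eps}) and the Poincar\'e inequality $\pi\|\zeta\|_2\le\|\zeta_x\|_2$,
\begin{align*}
\frac12\frac d{dt}\|\zeta\|_2^2
&\le-d\bigl(\|\zeta_x\|_2^2-\pi^2\|\zeta\|_2^2\bigr)+Ce^{-\mu t}\|\zeta_x\|_2^2\\
&=-(d-Ce^{-\mu t})\bigl(\|\zeta_x\|_2^2-\pi^2\|\zeta\|_2^2\bigr)+C\pi^2e^{-\mu t}\|\zeta\|_2^2 .
\end{align*}
Choose $t_1\ge2$ with $Ce^{-\mu t_1}\le d$. Gronwall's inequality and (\ref{smooth}) give $\|\zeta(t)\|_2\le C\|\zeta(t_1)\|_2\le C'\|u_{i,0}\|_1$ for $t\ge t_1$. Using (\ref{smooth}) once more, we get
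\begin{equation}\label{zbound}
\|\zeta(t)\|_\infty\le C\|u_{i,0}\|_1\qquad(t\ge2).
\end{equation}

The semigroup $\widetilde S(t)=e^{d\pi^2t}S(d\,t)$ satisfies
\[
\|\widetilde S(t)g\|_\infty\le C\|g\|_\infty,\qquad
\|\widetilde S(t)g_x\|_\infty\le C(1+t^{-1/2})\|g\|_\infty .
\]
These bounds follow from the Gaussian representation for $t\le1$, and then from (\ref{heat}) for $t\ge1$. Duhamel's formula for (\ref{zeta}), with (\ref{eps}) and (\ref{zbound}), gives
\[
\|\zeta(t)-\widetilde S(t-s)\zeta(s)\|_\infty\le Ce^{-\mu s}\qquad(t\ge s\ge2).
\]
For fixed $s$, the function $\widetilde S(t-s)\zeta(s)$ converges uniformly, as $t\to\infty$, to a multiple of $\varphi(x)=\sin\pi x$. Since $s$ is arbitrary, $\zeta(t)$ converges uniformly to $\ell\varphi$ for some real $\ell$.

Suppose now that $u_{i,0}\ge0$ and $u_{i,0}\not\equiv0$. We claim that $\ell>0$. By the strong maximum principle, $\zeta>0$ for $0<x<1$ and $t>0$. Define $R$, $R'$ and $\chi$ by
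\begin{gather*}
2d\pi^2R=C_2(\pi+|\gamma|+1),\qquad \mu R'=(\mu+3d\pi^2)R,\\
\chi=\varphi+e^{-\mu t}(R\varphi^2-R'\varphi).
\end{gather*}
Since $(\varphi^2)''+\pi^2\varphi^2=\pi^2(2-3\varphi^2)$ and $0\le\varphi\le1$,
\[
\chi_t+d(\chi_{xx}+\pi^2\chi)=e^{-\mu t}\bigl(2d\pi^2R+\mu R'(\varphi-\varphi^2)\bigr)\ge2d\pi^2Re^{-\mu t}.
\]
For large $t$ we have $\chi\ge\varphi/2$ and $|\chi_x-\gamma\chi|\le\pi+|\gamma|+1$. For such $t$, (\ref{eps}) and (\ref{zeta}) give
\[
\frac d{dt}\int\chi\zeta=\int\bigl[\chi_t+d(\chi_{xx}+\pi^2\chi)+\varepsilon(\chi_x-\gamma\chi)\bigr]\zeta\ge0 .
\]
So $\int\chi\zeta$ is eventually positive and nondecreasing. Its limit is $\ell/2$, which proves the claim. We have established the following result.

\begin{theorem}\label{t2}
Let $N\ge1$ and $d_1,\dots,d_N>0$, and let $V_1,\dots,V_N$ be smooth functions satisfying (\ref{growth}). Put
\[
\gamma_i=\frac{V_i(0)}{2d_i},\qquad \lambda_i=d_i\pi^2+\frac{V_i(0)^2}{4d_i}.
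\]
For every $U_0\in H^1_0(0,1)^N$, system (\ref{gen}) has a unique global classical solution, and
\[
\|u_i(t)\|_\infty\le C\|u_{i,0}\|_1\,e^{-\lambda_it}\qquad(t\ge2,\ 1\le i\le N),
\]
where $C$ depends only on $\|U_0\|_1$ and the system. Moreover, there are real numbers $\ell_i$ such that, uniformly in $x$,
\[
e^{\lambda_it}u_i(x,t)\longrightarrow\ell_i\,e^{\gamma_ix}\sin\pi x\qquad(t\to\infty).
\]
If $u_{i,0}\ge0$ and $u_{i,0}\not\equiv0$, then $\ell_i>0$.
\end{theorem}

In particular, for every solution of (\ref{eqn})--(\ref{ini}), both $e^{\pi^2t}u$ and $e^{\pi^2t}v$ converge uniformly to multiples of $\sin\pi x$.

\section{Blow-up for velocities of faster growth}

It remains to show that the exponent $1$ in (\ref{growth}) is the largest possible. Let $p>1$, write $\langle u\rangle=(1+u^2)^{1/2}$, and consider
\begin{equation}\label{bad}
u_t=u_{xx}+\bigl(\Phi(u,v)\bigr)_x,\qquad v_t=v_{xx},\qquad
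\Phi(u,v)=u\langle u\rangle^p\tanh\bigl(v\langle u\rangle^p\bigr),
\end{equation}
with the boundary conditions (\ref{bc}). This is (\ref{gen}) with $V_1=-\langle u\rangle^p\tanh(v\langle u\rangle^p)$ and $V_2=0$. Take $u_0=\pi B\sin\pi x$ with $B>0$, and $v_0=-\sin2\pi x$. Suppose that $T>1$.

In the variable $y=x-\frac12$ we have $v=e^{-4\pi^2t}\sin2\pi y$. The function $u$ is nonnegative, and it is even in $y$ by uniqueness. Hence its primitive $m(y,t)=\int_0^yu\,dy'$ satisfies
\begin{equation}\label{meq}
m_t=m_{yy}+\Phi(m_y,v),\qquad 0<y<\tfrac12,
\end{equation}
with $m(0,t)=m_y(\frac12,t)=0$ and $m(y,0)=B\sin\pi y$. Since $\Phi\ge0$ in this region, comparison with the heat equation gives $m\ge Be^{-\pi^2t}\sin\pi y$. For $0\le y\le\frac14$ and $0\le t\le1$ we therefore have
\begin{equation}\label{low}
m\ge2Be^{-\pi^2}y,\qquad v\ge\delta y,\qquad\text{where }\delta=4e^{-4\pi^2}<1 .
\end{equation}

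Let $\eta=1/p$, and define $R>1$ by $R^p=8/(\delta(1-\eta))$. For $0\le y\le\frac14$ and $0\le t<1$, put
\[
g(y,t)=\frac{R}{1-\eta}\,y\,r^{-\eta},\qquad r=(y^2+1-t)^{1/2}.
\]
Differentiation gives
\begin{gather*}
g_y=\frac R{1-\eta}\,r^{-\eta}\Bigl(1-\frac{\eta y^2}{r^2}\Bigr)\ge Rr^{-\eta},\\
g_t-g_{yy}=\frac R{1-\eta}\,y\,r^{-\eta-2}\Bigl(\frac{7\eta}2-\eta(\eta+2)\frac{y^2}{r^2}\Bigr)\le\frac{4R}{1-\eta}\,y\,r^{-\eta-2}.
\end{gather*}
In particular $\langle g_y\rangle^p\ge R^p/r\ge1/r$. Using (\ref{low}) and the inequality $\tanh s\ge s/2$ on $[0,1]$, we obtain
\[
\Phi(g_y,v)\ge R^{p+1}r^{-\eta-1}\tanh\frac{\delta y}r\ge\frac\delta2R^{p+1}y\,r^{-\eta-2}\ge g_t-g_{yy}.
\]
So $g$ is a subsolution of (\ref{meq}).

At $y=0$ we have $g=m=0$. If $t=0$ or $y=\frac14$, then $r\ge\frac14$ and $g\le4Ry/(1-\eta)$. By (\ref{low}), $g\le m$ there once $B$ is large. On each rectangle $[0,\frac14]\times[0,t']$ with $t'<1$, the difference $g-m$ satisfies a linear parabolic inequality with bounded drift. The maximum principle gives $g\le m$, and hence
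\[
u|_{x=1/2}=m_y(0,t)\ge g_y(0,t)\ge R(1-t)^{-\eta/2}\qquad(0\le t<1).
\]
This contradicts $T>1$. In view of (\ref{cont}), we arrive at our last theorem.

\begin{theorem}\label{t3}
For every $p>1$ there is a system (\ref{gen}) with $N=2$, $d_1=d_2=1$ and smooth velocities satisfying $|V_i(U)|\le(1+|U|)^p$, for which some solution with smooth initial data becomes unbounded in finite time.
\end{theorem}

\end{document}
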